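\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,url}
\allowdisplaybreaks[4]

\renewcommand{\d}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CDi}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\wg}{\wedge}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

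\begin{document}
\title[On the equation of flat connections]
{On higher cohomology and conservation laws\\ of the equation of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a fiber bundle $\pi\colon E\to M$, $\dim M=n$, $\dim E=n+m$, Igonin, Kersten and
Krasil'shchik associated a complex $C_{\id}$ of vector-valued forms on the equation
$\CE_\fc$ of flat connections in $\pi$, and proved that it is exact in degrees $0$ and $1$.
We prove that, for every bundle, this complex is exact in all degrees except $n$. In degree
$n$ its cohomology is infinite-dimensional, and we give an explicit test for exactness.
The proof is a reduction to the cohomology of Lie algebras of formal vector fields. The
same reduction gives all local recursion operators of $\CE_\fc$ and the first term of its
$\CC$-spectral sequence below the top row. In particular, we find all conservation laws
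of $\CE_\fc$. Below the top degree, the horizontal cohomology differs from the de~Rham
cohomology of $E$ exactly when $n\ge m+2$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

An equation that describes a geometric structure inherits invariants from geometry:
automorphisms of the underlying manifold give symmetries, and characteristic classes give
conservation laws. It is harder to decide whether other invariants exist, since these could
involve derivatives of any order. We study this question for the equation of flat connections.

Fix a smooth fiber bundle $\pi\colon E\to M$, with coordinates $x_1,\dots,x_n$ on the base
and $v^1,\dots,v^m$ along the fibers. A connection lifts $\d/\d x_i$ to
$\d/\d x_i+\sum_\alpha v_i^\alpha(x,v)\,\d/\d v^\alpha$, and it is flat when
\begin{equation}\label{eq:fce}
\frac{\d v_j^\alpha}{\d x_i}-\frac{\d v_i^\alpha}{\d x_j}
+\sum_{\beta}\Big(v_i^\beta\frac{\d v_j^\alpha}{\d v^\beta}
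-v_j^\beta\frac{\d v_i^\alpha}{\d v^\beta}\Big)=0.
\end{equation}
On the infinite prolongation $\CE_\fc$ of this system, Igonin, Kersten and
Krasil'shchik~\cite{IKK} constructed a canonical complex
\[
C_{\id}\colon\quad 0\to\CV^0\xrightarrow{\d_\fc}\CV^1\xrightarrow{\d_\fc}\dots
\xrightarrow{\d_\fc}\CV^n\to0,
\]
whose $1$-cocycles are the higher symmetries of $\CE_\fc$. Their main theorem states that
$H^0(C_{\id})=H^1(C_{\id})=0$, so that every symmetry is a generalized gauge symmetry.

We show that, whatever the topology of the bundle,
\begin{equation}\label{eq:main}
H^q(C_{\id})=0\quad\text{for all }q\ne n,\qquad \dim H^n(C_{\id})=\infty .
\end{equation}
The exact elements of $\CV^n$ are singled out by explicit equations of Euler--Lagrange type.

These facts come from a general reduction theorem, which also covers complexes with
coefficients in Cartan forms. It implies that for $n\ge2$ and connected $E$ every local
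recursion operator of $\CE_\fc$ is the sum of a constant and an operator of gauge type.
It also yields the first term of the $\CC$-spectral sequence of $\CE_\fc$ in all rows
$q<n+m$:
\begin{equation}\label{eq:E1}
E_1^{0,q}\cong H^q(K_0),\qquad E_1^{p,q}\cong H^{q-p-2m}(Y)\ot\Pi^{m+p}\quad(p\ge1).
\end{equation}
Here $K_0$ and $Y$ are explicit extensions of finite rank of the de~Rham complex of $E$, and
$\Pi^j$ is the space of invariant polynomials of degree $j$ on $\gl_m$. The group
$E_1^{0,n+m-1}$ is the space of conservation laws. In the top row $q=n+m$ we prove only that
the right-hand sides of~\eqref{eq:E1} embed into the left-hand sides.

Lie algebra cohomology is known to govern several related problems. Anderson and
Pohjanpelto~\cite{AP} found it in invariant variational bicomplexes. The result closest to
our reduction theorem is due to Barnich and Grigoriev~\cite{BG}: in coordinate neighborhoods,
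the local BRST cohomology of a sigma model of AKSZ type equals the cohomology of its target.
This includes zero-curvature equations for a Lie algebra. Bonavolont\`a and Kotov~\cite{BK}
extended the result to arbitrary bases, for trivial bundles, targets of finite type and
polynomial cochains; see~\cite{SS} for applications to infinite-dimensional algebras. We
borrow from BRST theory~\cite{BBH} the idea of adjoining ghosts. Our main step is to show
that on $\CE_\fc$ the ghosts of formal vector fields and the Cartan forms together make up
a free module. This lets us treat smooth cochains of any order and arbitrary bundles.

The classes in~\eqref{eq:E1} are themselves classical. They are the characteristic classes
of foliations~\cite{BR,BH} and their variations~\cite{GFF}, which Tsujishita~\cite{Ts}
interpreted in terms of the $\CC$-spectral sequence. The required Lie algebra cohomology was
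computed by Gelfand and Fuks~\cite{GF} for $p=0$, by Gelfand, Feigin and Fuks~\cite{GFF} for
$p=1$, and by Khoroshkin~\cite{Kh} for all $p$. What we prove is that on $\CE_\fc$ there are
no further classes and no further relations. To our knowledge, neither this fact nor the part
of~\eqref{eq:main} in degrees $q\ge2$ has been obtained before.

Section~\ref{sec:basics} collects the notation and the standard tools. The reduction theorem
is proved in Section~\ref{sec:red}. In Section~\ref{sec:main} we deduce~\eqref{eq:main} and
describe the recursion operators. Section~\ref{sec:cl} deals with~\eqref{eq:E1}, and
Section~\ref{sec:ex} contains two examples.

\section{Basic facts}\label{sec:basics}
Background on jets and horizontal cohomology can be found in~\cite{KK,KV}.

\subsection{Notation and conventions}
We assume that $m,n\ge1$ and that manifolds are second countable. We write $\CE=\CE_\fc$ and
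denote by $\CE_U$ the part of $\CE$ over an open set $U\subset E$. As in~\cite{IKK}, every
smooth function or form on $\CE_U$ depends on derivatives of bounded order. The algebra of
functions is denoted by $\CF$.

A morphism of complexes is an \emph{$r$-equivalence} if it is bijective on cohomology in
degrees $<r$ and injective in degree $r$. Equivalently, its cone is exact in degrees $<r$.
This holds for a surjection whose kernel is exact in degrees $\le r$, and for an injection
whose cokernel is exact in degrees $<r$. A composition of $r$-equivalences is an
$r$-equivalence.

A \emph{chart} is a disjoint union of open subsets of $E$, each endowed with fibered
coordinates $x_i,v^\alpha$. An open subset of a chart is a chart. By dimension theory, $E$ is
a union of $n+m+1$ charts.

We shall meet complexes $\CN(U)$, defined for all open $U\subset E$, for which the sequences
\[
0\to\CN(U'\cup U'')\to\CN(U')\oplus\CN(U'')\to\CN(U'\cap U'')\to0
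\]
are exact. In each case this follows from a partition of unity on $U'\cup U''$.

\begin{lemma}\label{lem:glue}
Let $H^q(\CN(U))=0$ for all $q<r$ and all charts $U$. Then the same holds for all open $U$,
and a class in $H^r(\CN(E))$ that vanishes on every chart is zero.
\end{lemma}
\begin{proof}
Use induction on the number of charts covering $U$. Write $U=U'\cup U''$, where $U''$ is a
chart. Then $U'\cap U''$ is a chart too, so by the Mayer--Vietoris sequence $H^q(\CN(U))$
embeds into $H^q(\CN(U'))\oplus H^q(\CN(U''))$ for $q\le r$.
\end{proof}

\subsection{The equation of flat connections}
The total derivatives $D_{x_i}$, $D_{v^\alpha}$ span the Cartan distribution $\CC$ on $\CE$.
The fields $D_i=D_{x_i}+\sum_\alpha v_i^\alpha D_{v^\alpha}$ span a subdistribution $\CH$,
which does not depend on coordinates~\cite[Subsection~2.2]{IKK}. Equation~\eqref{eq:fce} says
that $[D_i,D_j]=0$. For symmetric multi-indices $I=i_1\dots i_k$ and
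$A=\alpha_1\dots\alpha_l$, let $D_I$ and $D_{v^A}$ be the corresponding compositions, and put
$v_I^{\alpha,A}=D_{v^A}D_I(v^\alpha)$. Then
\begin{equation}\label{eq:comm}
[D_i,D_{v^\beta}]=-\sum_\alpha v_i^{\alpha,\beta}D_{v^\alpha}.
\end{equation}
The forms $dx_i$ and $\vartheta^\alpha=dv^\alpha-\sum_iv_i^\alpha\,dx_i$ are dual to the frame
$D_i$, $D_{v^\alpha}$ of $\CC$.

\subsubsection*{Coordinates}
Over a chart $U$, the functions $x_i$, $v^\alpha$ and $v_I^{\alpha,A}$ with $|I|>0$ are
coordinates on $\CE_U$ \cite[Section~3]{IKK}. We recall the reason. The function
$v_{Ii}^{\alpha,A}$ has jet order $|I|+|A|$, and it differs from $D_{v^A}D_{x_I}(v_i^\alpha)$
by a polynomial in jet variables with fewer $x$-derivatives. So all jet variables are
polynomials in the $v_I^{\alpha,A}$. On the other hand, if $\Phi(x^0,w)=w$, then the graphs
$v=\Phi(x,w)$ define a flat connection near $(x^0,v^0)$. For this connection
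$v_I^{\alpha,A}=\d_w^A\d_x^I\Phi^\alpha$ at $(x^0,v^0)$, and these values are arbitrary.

Thus $\CE_U\cong U\times\BBR^\infty$, and $\La^*(U)\to\La^*(\CE_U)$ is a quasi-isomorphism.

\subsection{Horizontal cohomology with coefficients}
Let $\CDi$ be either $\CC$ or $\CH$, let $r$ be its rank, and let $\La_\CDi$ be the
differential algebra of forms along $\CDi$. Over a chart we use a commuting frame
$X_1,\dots,X_r$ of $\CDi$ and dual forms $\tau_1,\dots,\tau_r$. For $\CC$ these are
$D_{x_i},D_{v^\alpha}$ and $dx_i,dv^\alpha$. For $\CH$ they are $D_i$ and $dx_i$.

A \emph{$\CDi$-module} is an $\CF$-module $P$ with a flat connection $\nabla$ along $\CDi$.
Its de~Rham complex $\La_\CDi\ot P$ has the differential $\sum_\mu\tau_\mu\wg\nabla_\mu$,
where $\nabla_\mu=\nabla_{X_\mu}$. The cohomology is denoted by $H^q_\CDi(P)$. We need two
examples.
\begin{itemize}
\item The module $\CV$ spanned by the fields $D_{v^\alpha}$ consists of the sections of the
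pullback of the vertical tangent bundle $T^vE$. It is an $\CH$-module with
$\nabla_i=[D_i,\cdot\,]$. Its de~Rham complex is $C_{\id}$.
\item The module $\CC^1\La$ of Cartan $1$-forms and its exterior powers $\CC^p\La$ are
$\CC$-modules under the Lie derivative. The groups $E_1^{p,q}=H^q_\CC(\CC^p\La)$ form the first
term of Vinogradov's $\CC$-spectral sequence~\cite{Vi}. In particular, $E_1^{0,q}=H^q_h(\CE)$ is
the horizontal cohomology.
\end{itemize}
The horizontal and Cartan parts of $d$ are denoted by $d_h$ and $d_\CC$.

Over a chart, we call $P$ \emph{free} with generators $e_\nu$ if the elements
$\nabla_\sigma e_\nu$ form an $\CF$-basis of $P$. Here $\sigma$ runs over all symmetric
multi-indices in $1,\dots,r$. The set of generators may be infinite. The next lemma is the
standard argument behind the one-line theorem~\cite{KV,Vi}.

\begin{lemma}\label{lem:koszul}
Let $P$ be free and let $P'$ be any $\CDi$-module.
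\begin{enumerate}
\item $H^q_\CDi(\La^kP\ot P')=0$ for $k\ge1$ and $q<r$.
\item The form $\tau_1\wg\dots\wg\tau_r\ot\sum_{\sigma,\nu}\nabla_\sigma e_\nu\ot w_\nu^\sigma$,
where $w_\nu^\sigma\in P'$, is exact if and only if
$\sum_\sigma(-1)^{|\sigma|}\nabla_\sigma w_\nu^\sigma=0$ for all $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $\CDi$-module $\La^kP$ is a direct summand of $P\ot\La^{k-1}P$, so we may take $k=1$.
Filter $P\ot P'=\bigoplus\nabla_\sigma e_\nu\ot P'$ by the order $|\sigma|$, and write the
monomial $\zeta_\sigma$ for $\nabla_\sigma$. The part of the differential that raises the order
is multiplication by $\sum\zeta_\mu\tau_\mu$ in
$\BBR[\zeta_1,\dots,\zeta_r]\ot\La(\tau_1,\dots,\tau_r)$, tensored with a vector space. This
Koszul complex is exact in form degrees $q<r$. Hence the order of a $q$-cocycle can be lowered
by subtracting a coboundary, and a $q$-cocycle of order zero vanishes.

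(2) The $\BBR$-linear map
$\nabla_\sigma e_\nu\ot w\mapsto(-1)^{|\sigma|}e_\nu\ot\nabla_\sigma w$ kills the subspace
$\sum_\mu\nabla_\mu(P\ot P')$ and equals the identity modulo this subspace.
\end{proof}

\subsection{Formal vector fields}\label{subs:formal}
Let $W$ be the Lie algebra of formal vector fields $\xi=\sum\xi^\alpha(t)\,\d_{t^\alpha}$ in
$t^1,\dots,t^m$. Let $L_0$ be the subalgebra of fields vanishing at the origin, and let $V$ be
the $L_0$-module $W/L_0$. The \emph{components} of $\xi$ are
$\xi^{\alpha,A}=\d_{t^A}\xi^\alpha(0)$. A $W$-valued form is understood as a collection of
components. Every component of a bracket is a finite sum of products of components.

The component functionals $c^{\alpha,A}$ form a basis of the continuous dual $W^*$. Let $\g$
be $W$ or $L_0$; in the second case we put $c^{\alpha,\varnothing}=0$. A $\g$-module $Q$ is
\emph{discrete} if each vector is killed by all fields that vanish to sufficiently high order
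at the origin. Examples are $V$, $W^*$ and their tensor products. The Chevalley--Eilenberg
complex $C^*(\g;Q)=\La^*\g^*\ot Q$ has the differential
\[
dc=-\tfrac12[c,c],\qquad dw=c\cdot w\quad(w\in Q).
\]
When $W^*$ occurs in the coefficients, we denote its basis by $u^{\alpha,A}$, so that
$du=-[c,u]$.

The eigenvalues of the Euler field $\sum t^\alpha\d_{t^\alpha}\in L_0$ are called
\emph{weights}. The module $V$ has weight $-1$, while $c^{\alpha,A}$ and $u^{\alpha,A}$ have
weight $1-|A|$. By Cartan's homotopy formula, the cochains of any fixed nonzero weight form an
exact subcomplex.

\section{Reduction to Lie algebra cohomology}\label{sec:red}
In this section we work over a fixed chart $U$.

\subsection{The Maurer--Cartan form}
Let $a_i$ be the $W$-valued function on $\CE_U$ with components $v_i^{\alpha,A}$. Put
\[
\om=\sum_ia_i\,dx_i-\sum_\alpha\d_{t^\alpha}\,dv^\alpha,\qquad
\rho=\sum_id_\CC a_i\wg dx_i .
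\]
On each solution, $\om$ becomes the familiar $W$-valued form of a foliation~\cite{BR,BH}. By
definition $D_{v^\beta}(a_i)=[\d_{t^\beta},a_i]$. Equation~\eqref{eq:fce} and its
$v$-derivatives read $D_{x_i}(a_j)-D_{x_j}(a_i)+[a_i,a_j]=0$. Together these identities give
$d_h\om+\frac12[\om,\om]=0$. Therefore
\begin{equation}\label{eq:MC}
d\om+\tfrac12[\om,\om]=\rho,\qquad d\rho=-[\om,\rho].
\end{equation}
Since $\om^{\alpha,\varnothing}=-\vartheta^\alpha$, the restriction of $\om$ to $\CH$ takes
values in $L_0$. We treat two cases simultaneously:
\[
(\CDi,\g,r)=(\CC,W,n+m)\qquad\text{or}\qquad(\CDi,\g,r)=(\CH,L_0,n).
\]
For a discrete $\g$-module $Q$, the operators $\nabla_X=X+\om(X)$ make
$\tilde Q=\CF\ot_\BBR Q$ a $\CDi$-module. By~\eqref{eq:comm}, the correspondence
$\d_{t^\alpha}\mapsto D_{v^\alpha}$ identifies the $\CH$-modules $\tilde V$ and $\CV$.

In the \emph{total degree}, all $1$-forms (including Cartan forms) and the components of $c$
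count as $1$, and the components of $u$ count as $2$. By~\eqref{eq:MC}, restriction of forms on
$U$ to $\CDi$ and the substitution $c\mapsto\om|_\CDi$, $u\mapsto\rho$ define morphisms of
complexes
\[
\kappa_p\colon\La^*(U)\ot_\BBR C^*(\g;S^pW^*\ot Q)\to\La_\CDi\ot\CC^p\La\ot\tilde Q .
\]

\begin{theorem}\label{thm:red}
For every discrete $\g$-module $Q$ and every $p\ge0$, the map $\kappa_p$ is an
$(r+p)$-equivalence with respect to the total degree. In particular, for $q<r$,
\[
H^q_\CDi(\CC^p\La\ot\tilde Q)\cong\bigoplus_{i+j=q-p}H^i(U)\ot H^j(\g;S^pW^*\ot Q).
\]
\end{theorem}

The proof rests on an extension of $\CC^1\La$ to a free module.

\subsection{A free module}
Consider the differential algebra $B=\La^*(\CE_U)\ot_\BBR C^*(\g)$. By~\eqref{eq:MC},
restriction to $\CDi$ and the substitution $c\mapsto\om|_\CDi$ define a surjective morphism
$B\to\La_\CDi$. Let $J$ be its kernel, and let $P=P_\CDi$ be the part of $J$ of degree one.
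Put $\ep=c-\om$. In both cases
\[
P=\CC^1\La\oplus\bigoplus_{\alpha,A}\CF\,\ep^{\alpha,A};
\]
for $\CDi=\CH$ one has $\ep^{\alpha,\varnothing}=\vartheta^\alpha$. The algebra $B$ is the
exterior algebra over $\CF$ of $P\oplus\bigoplus_\mu\CF\tau_\mu$. Hence
\begin{equation}\label{eq:gr}
J^k/J^{k+1}=\La_\CDi\ot\La^kP .
\end{equation}
The rule $d\xi\equiv\sum\tau_\mu\wg\nabla_\mu\xi\pmod{J^2}$ makes $P$ a $\CDi$-module with
submodule $\CC^1\La$, and \eqref{eq:gr} is the de~Rham complex of $\La^kP$.

From~\eqref{eq:MC} we get
\begin{equation}\label{eq:deps}
d\ep=-[\om,\ep]-\rho-\tfrac12[\ep,\ep].
\end{equation}
So $\nabla_X\ep=-[\om(X),\ep]+\sum_iX(x_i)\,d_\CC a_i$ for $X\in\CDi$. It follows that $P_\CH$
is $P_\CC$ with the connection restricted to $\CH$, and that in $P_\CC$
\begin{equation}\label{eq:nabla}
\nabla_{D_{v^\beta}}\ep^{\alpha,A}=\ep^{\alpha,A\beta},\qquad
\nabla_{D_i}\ep^{\alpha,\varnothing}
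=d_\CC v_i^\alpha+\sum_\beta v_i^{\alpha,\beta}\ep^{\beta,\varnothing}.
\end{equation}

\begin{lemma}\label{lem:free}
The module $P_\CC$ is free with generators $\ep^{\alpha,\varnothing}$. The module $P_\CH$ is
free with generators $\ep^{\alpha,A}$, $|A|\ge0$.
\end{lemma}
\begin{proof}
Let $P_k\subset P_\CC$ be spanned by the $\ep^{\alpha,A}$ with $|A|\le k$ and the
$d_\CC v_I^{\alpha,A}$ with $|I|>0$, $|I|+|A|\le k$. These elements are part of an $\CF$-basis
of $P_\CC$, and their number is $N_k=m\binom{n+m+k}{k}$. Let $P_k'$ be spanned by the $N_k$
elements $\nabla_\sigma\ep^{\alpha,\varnothing}$ with $|\sigma|\le k$.

We claim that $P_k\subset P_k'$. For $\ep^{\alpha,A}$ this follows from the first formula
in~\eqref{eq:nabla}. The second formula gives $d_\CC v_i^\beta\in P_1'$. If $|I|+|A|\le k$, then
$v_I^{\alpha,A}$ has jet order at most $k-1$. So $d_\CC v_I^{\alpha,A}$ is a combination of the
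forms $\nabla_\sigma d_\CC v_i^\beta$ with $|\sigma|\le k-1$, and the claim follows.

The composition $\CF^{N_k}\to P_k'\to P_k$, where the second map is the coordinate projection,
is therefore surjective. A surjection between free modules of the same finite rank over a
commutative ring is bijective. Hence the elements $\nabla_\sigma\ep^{\alpha,\varnothing}$ are
linearly independent. They span $P_\CC=\bigcup_kP_k$, which proves the first statement.

Comparison of principal symbols shows that the operators $D_ID_{v^A}$ form another $\CF$-basis
of the ring of operators in total derivatives. Applying them to $\ep^{\alpha,\varnothing}$, we
obtain the basis $\nabla_I\ep^{\alpha,A}$. This proves the second statement.
\end{proof}

Now consider the complex $B\ot Q=\La^*(\CE_U)\ot_\BBR C^*(\g;Q)$ and its subcomplexes $J^k\ot Q$.

\begin{lemma}\label{lem:J}
If $k\ge1$, then $H^j(J^k\ot Q)=0$ for $j<r+k$.
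\end{lemma}
\begin{proof}
We have $c\equiv\sum\tau_\mu\,\om(X_\mu)\pmod J$. So $(J^l/J^{l+1})\ot Q$ is the de~Rham
complex of $\La^lP\ot\tilde Q$, with degrees raised by $l$. By Lemmas~\ref{lem:koszul}
and~\ref{lem:free}, it is exact in degrees $<r+l$ when $l\ge1$. Since $J^l$ has no elements of
degree $<l$, descending induction on $l\ge k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:red}}]
By Lemma~\ref{lem:J} with $k=1$, the surjection $B\ot Q\to\La_\CDi\ot\tilde Q$ is an
$r$-equivalence. By the K\"unneth formula, $\La^*(U)\ot C^*(\g;Q)\to B\ot Q$ is a
quasi-isomorphism. This settles the case $p=0$.

Apply this case to the module $S^pW^*\ot Q$. It then remains to show that the substitution
$u\mapsto\rho$ defines an $(r+p)$-equivalence
\begin{equation}\label{eq:step2}
\La_\CDi\ot_\BBR S^pW^*\ot_\BBR Q\to\La_\CDi\ot\CC^p\La\ot\tilde Q .
\end{equation}

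Let $G=\bigoplus_kJ^k/J^{k+1}=\La_\CDi\ot\La^*P$. It is freely generated by the components of
$\ep$ over the differential subalgebra $G'=\La_\CDi\ot\CC^*\La$. Write $\om$ for $\om|_\CDi$.
By~\eqref{eq:MC} and~\eqref{eq:deps}, in $G$ we have
\[
d\om=-\tfrac12[\om,\om],\qquad d\rho=-[\om,\rho],\qquad d\ep=-\rho-[\om,\ep].
\]
On $T=G\ot_\BBR S^*W^*\ot_\BBR Q$ define a differential by the Leibniz rule, keeping $d$ on
$G'$ and setting
\[
d\ep=u-\rho-[\om,\ep],\qquad du=-[\om,u],\qquad dw=\om\cdot w\quad(w\in Q).
\]
Its square is zero. Indeed, the operator $d+[\om,\cdot\,]$ takes $\ep$ to $u-\rho$ and kills
both $u$ and $\rho$, while $\om$ is flat. The differential preserves the total number $p$ of
factors from $P$ and $W^*$. Thus $T=\bigoplus_pT_p$.

We may take the components of $\ep$ and $d\ep$ as free generators in place of those of $\ep$
and $u$. Then $T$ becomes the tensor product of the complex $G'\ot Q$ and a contractible free
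differential algebra. So the map $\ep\mapsto0$, $u\mapsto\rho$, which kills the new generators,
is a quasi-isomorphism
\[
T_p\to\La_\CDi\ot\CC^p\La\ot\tilde Q .
\]

On the other hand, the elements of $T_p$ with at most $k$ factors from $P$ form a subcomplex.
For $k=0$ it is the source of~\eqref{eq:step2}. For $1\le k\le p$, the successive quotient is
the de~Rham complex
\[
\La_\CDi\ot\La^kP\ot_\BBR S^{p-k}W^*\ot_\BBR Q,
\]
with degrees raised by $k+2(p-k)\ge p$. By Lemmas~\ref{lem:koszul} and~\ref{lem:free}, it is
exact in total degrees $<r+p$. So the inclusion of the source of~\eqref{eq:step2} into $T_p$ is
an $(r+p)$-equivalence. Its composition with the above quasi-isomorphism is~\eqref{eq:step2}.
\end{proof}

\section{Cohomology of the canonical complex}\label{sec:main}

\subsection{The main theorem}
Over a chart, the form $df-\sum D_i(f)\,dx_i$ lies in $P_\CH$ for every $f\in\CF$. By
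Lemma~\ref{lem:free}, there are unique vector fields $Z^I_{\alpha,A}$ such that
\begin{equation}\label{eq:Z}
df-\sum_iD_i(f)\,dx_i=\sum_{I,\alpha,A}Z^I_{\alpha,A}(f)\,\nabla_I\ep^{\alpha,A}.
\end{equation}
The sum is finite, and its coefficients can be computed from~\eqref{eq:nabla}. We let
$Z^I_{\alpha,A}$ act on $f=\sum f^\gamma D_{v^\gamma}\in\CV$ componentwise.

\begin{theorem}\label{thm:main}
For any fiber bundle $\pi$ the following holds.
\begin{enumerate}
\item $H^q(C_{\id})=0$ for all $q\ne n$.
\item An element of $\CV^n$, written locally as $dx_1\wg\dots\wg dx_n\ot f$, is exact if and
only if in every chart, for all $\alpha$ and $A$,
\begin{equation}\label{eq:euler}
\sum_I(-1)^{|I|}\nabla_I\big(Z^I_{\alpha,A}f\big)=
\begin{cases}
f^\beta D_{v^\alpha}&\text{if $A$ is a single index $\beta$},\\
0&\text{if }|A|\ne1.
\end{cases}
\end{equation}
\item The space of sections of $\pi^*(\La^nT^*M)\ot T^vE$ over $E$ embeds into
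$H^n(C_{\id})$. In particular, $\dim H^n(C_{\id})=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=1$ system~\eqref{eq:fce} is empty, and $H^1(C_{\id})\ne0$ by statement~(3). So the
vanishing of $H^1$ in~\cite{IKK} is to be read with $n\ge2$. The group $H^2(C_{\id})$, where
obstructions to deformations lie, vanishes exactly when $n\ne2$.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
(1) The generators $c^{\alpha,A}$, $|A|\ge1$, of $C^*(L_0)$ have weights $\le0$, and $V$ has
weight $-1$. So all weights in $C^*(L_0;V)$ are negative, and
\begin{equation}\label{eq:acyclic}
H^*(L_0;V)=0.
\end{equation}
By Theorem~\ref{thm:red} with $\CDi=\CH$, $p=0$ and $Q=V$, the complex $C_{\id}$ is exact in
degrees $q<n$ over every chart. Lemma~\ref{lem:glue} extends this to $E$. For $q>n$ we have
$\CV^q=0$.

(2) By Lemma~\ref{lem:glue}, we may work over a chart. The complex $B\ot V$ is exact
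by~\eqref{eq:acyclic}, and $H^{n+1}(J^2\ot V)=0$ by Lemma~\ref{lem:J}. Hence both maps in
\[
H^n(C_{\id})\to H^{n+1}(J\ot V)\to H^{n+1}\big((J/J^2)\ot V\big)=H^n_\CH(P\ot\CV)
\]
are injective, the first one being the connecting homomorphism. Put
$\mathbf{dx}=dx_1\wg\dots\wg dx_n$. In $B\ot V$ we have
\[
d\Big(\mathbf{dx}\ot\sum_\gamma f^\gamma\d_{t^\gamma}\Big)
=(-1)^n\,\mathbf{dx}\wg\sum_\gamma\Big(df^\gamma-\sum_\beta f^\beta c^{\gamma,\beta}\Big)
\ot\d_{t^\gamma}.
\]
Because of the factor $\mathbf{dx}$, we may replace $c^{\gamma,\beta}$ by $\ep^{\gamma,\beta}$,
and $df^\gamma$ by the right-hand side of~\eqref{eq:Z}. By Lemma~\ref{lem:koszul}\,(2), the
resulting class in $H^n_\CH(P\ot\CV)$ vanishes if and only if \eqref{eq:euler} holds.

(3) Suppose that the $f^\gamma$ depend on $x$ and $v$ only. Then~\eqref{eq:Z} for $f^\gamma$
equals $\sum_\alpha(\d f^\gamma/\d v^\alpha)\,\ep^{\alpha,\varnothing}$. So the left-hand side
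of~\eqref{eq:euler} vanishes for $|A|=1$, and exactness forces $f=0$.
\end{proof}

\begin{remark}
The proof of (1) uses only that $V$ has negative weight. Thus
$H^q_\CH(\CV^{\ot k}\ot(\CV^*)^{\ot l})=0$ for all $k>l$ and $q<n$.
\end{remark}

\subsection{Recursion operators}
Up to a constant factor, the linearization of $\CE$ is $\d_\fc\colon\CV^1\to\CV^2$
\cite[Section~3]{IKK}. A \emph{local recursion operator} is a solution of the linearized
equation with coefficients in Cartan $1$-forms~\cite{KK}. In our case it is a $1$-cocycle of
$\La_\CH\ot\CC^1\La\ot\CV$, whose differential we again denote by $\d_\fc$. It acts on
symmetries by contraction. The identity operator is
$\CR_{\id}=\sum dx_i\ot d_\CC v_i^\alpha\ot D_{v^\alpha}$.

\begin{theorem}\label{thm:rec}
Let $n\ge2$ and let $E$ be connected. Then every local recursion operator of $\CE$ has the form
$\lambda\CR_{\id}+\d_\fc\Delta$ for unique $\lambda\in\BBR$ and $\Delta\in\CC^1\La\ot\CV$.
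\end{theorem}
\begin{proof}
An $L_0$-invariant element of $W^*\ot V$ has weight zero, so it lies in $V^*\ot V$. Invariance
under linear fields shows that $H^0(L_0;W^*\ot V)$ is spanned by the projection
$\sum u^{\alpha,\varnothing}\ot\d_{t^\alpha}$ of $W$ onto $V$. The map $\kappa_1$ takes this
element to $-\CR_{\id}$. Hence Theorem~\ref{thm:red} gives, over any chart $U$,
\[
H^0_\CH(\CC^1\La\ot\CV)=0,\qquad H^1_\CH(\CC^1\La\ot\CV)\cong H^0(U)\cdot\CR_{\id}.
\]
So over each chart the decomposition exists and is unique, with $\lambda$ locally constant.
By uniqueness, the decompositions over a finite cover by charts agree on the overlaps.
\end{proof}

\section{Conservation laws and the $\CC$-spectral sequence}\label{sec:cl}

\subsection{The characteristic map}
Choose a linear connection $\nabla^0$ in $T^vE$, with curvature $\Om_0$. Consider the
differential algebra
\begin{gather*}
K=\La^*(E)\ot\La(y_1,\dots,y_m)\ot\BBR[z_1,\dots,z_m],\\
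\deg y_k=2k-1,\quad\deg z_k=2k,\qquad dy_k=z_k-\tr\Om_0^k,\quad dz_k=0 .
\end{gather*}
Let $\Pi^j$ be the part of $\BBR[z_1,\dots,z_m]$ of degree $2j$. Put $F^0K=K$, and for $p\ge1$
let $F^pK$ be the ideal generated by all $\Pi^j$ with $j\ge m+p$. Set $K_p=F^pK/F^{p+1}K$ and
$Y=K/(z_1,\dots,z_m)$. Thus $K_0$ is obtained from $K$ by discarding the monomials in $z$ of
degree $>2m$, and
\begin{equation}\label{eq:Kp}
K_p=Y\ot\Pi^{m+p},\qquad p\ge1 .
\end{equation}

The tangent bundle of $\CE$ is the direct sum of $\CH$ and the vertical bundle of $\CE\to M$.
Define a connection $\nabla^1$ in $\CV$ as the canonical connection along $\CH$ and as the
pullback of $\nabla^0$ along the second summand. This is a Bott connection. If $\nabla^0$ has
the matrix $\theta_0=\sum\Gamma'_i\,dx_i+\sum\Gamma_\gamma\,dv^\gamma$ in a chart, then
$\nabla^1$ has the matrix
\[
\theta_1=-\|\om^{\alpha,\beta}\|+\sum_\gamma\Gamma_\gamma\vartheta^\gamma .
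\]
Put $\theta_s=(1-s)\theta_0+s\theta_1$ and $\Om_s=d\theta_s+\theta_s\wg\theta_s$. The
Chern--Weil formulas
\begin{equation}\label{eq:CW}
z_k\mapsto\tr\Om_1^k,\qquad
y_k\mapsto k\int_0^1\tr\big((\theta_1-\theta_0)\wg\Om_s^{k-1}\big)\,ds
\end{equation}
define a global morphism of differential algebras $\Psi\colon K\to\La^*(\CE)$.

\begin{theorem}\label{thm:css}
The map $\Psi$ takes $F^pK$ into the ideal generated by $\CC^p\La$. For every $p\ge0$, the
induced map $K_p\to\La_\CC\ot\CC^p\La$ is an $(n+m+p)$-equivalence with respect to the total
degree. In particular, by~\eqref{eq:Kp}, formulas~\eqref{eq:E1} hold for all $q<n+m$.
\end{theorem}

\begin{corollary}[description of conservation laws]\label{cor:cl}
Let $q<n+m$.
\begin{enumerate}
\item If the real Pontryagin classes of $T^vE$ vanish, then
$H_h^q(\CE)\cong\bigoplus_{i+j=q}H^i(E)\ot H^j(W)$.
\item If $q\le2m$, then $H^q_h(\CE)\cong H^q(E)$. For $n\le m+1$ this covers all $q<n+m$.
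\item If $n\ge m+2$ and $E$ is connected, then there is an exact sequence
\[
0\to H^{2m+1}(E)\to H_h^{2m+1}(\CE)\to\Pi^{m+1}\to H^{2m+2}(E),
\]
where the last map is given by $z_k\mapsto[\tr\Om_0^k]$. The map
$H^{2m+1}(E)\to H_h^{2m+1}(\CE)$ is not surjective.
\end{enumerate}
\end{corollary}

Denote by $\bar K$ the algebra $\La(y_1,\dots,y_m)\ot\BBR[z_1,\dots,z_m]$ with $dy_k=z_k$. We
filter it in the same way as $K$ and denote the quotients by $\bar K_p$.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:cl}}]
(1) In this case $\tr\Om_0^k=d\beta_k$ for some forms $\beta_k$. Replacing $y_k$ by
$y_k+\beta_k$, we get $K_0\cong\La^*(E)\ot\bar K_0$. Finally, $H^*(\bar K_0)\cong H^*(W)$ by the
Gelfand--Fuks theorem, which is the case $p=0$ of Lemma~\ref{lem:weil} below.

(2), (3) The algebra $K$ is freely generated over $\La^*(E)$ by $y_k$ and $dy_k$, so
$H^*(K)=H^*(E)$. The ideal $F^1K$ vanishes in degrees $\le2m+1$, and $H^{2m+2}(F^1K)=\Pi^{m+1}$
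for connected $E$. Now use the long exact sequence of $0\to F^1K\to K\to K_0\to0$. The form
$\tr\Om_0$ is exact, so $z_1^{m+1}$ lies in the kernel of the last map in~(3).
\end{proof}

\subsection{The Weil algebra}
To prove Theorem~\ref{thm:css}, we factor $\Psi$ locally through the Weil algebra
\[
\CW=\La^*W^*\ot S^*W^*,\qquad dc=u-\tfrac12[c,c],\quad du=-[c,u].
\]
Let $F^p\CW$ consist of the elements of degree at least $p$ in $u$. Then
$\CW_p=F^p\CW/F^{p+1}\CW$ is the complex $C^*(W;S^pW^*)$. For the matrix
$\theta=-\|c^{\alpha,\beta}\|$ one has
\begin{align*}
dc^{\alpha,\varnothing}&=u^{\alpha,\varnothing}-\sum_\beta\theta^\alpha_\beta\wg c^{\beta,\varnothing},\\
(d\theta+\theta\wg\theta)^\alpha_\gamma&=-u^{\alpha,\gamma}
+\sum_\beta c^{\beta,\varnothing}\wg c^{\alpha,\beta\gamma}.
\end{align*}
So the ideal $\mathfrak a$ generated by the $c^{\alpha,\varnothing}$ and all components of $u$
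is closed under $d$ and contains the curvature of $\theta$. There are only $m$ odd elements
$c^{\alpha,\varnothing}$, and therefore
\begin{equation}\label{eq:bott}
\mathfrak a^{m+p}\subset F^p\CW .
\end{equation}
Hence formulas~\eqref{eq:CW} for the pair of matrices $(0,\theta)$ define a filtered morphism
$\bar\psi\colon\bar K\to\CW$.

The linear vector fields form a subalgebra $\gl_m\subset W$. It acts on $\CW$ by contractions
and Lie derivatives, and $\theta$ is an algebraic connection for this action. Elements killed
by all these operators are called \emph{basic}. We use two known results.
\begin{itemize}
\item[(A)] The relative cohomology $H^j(W,\gl_m;\BBR)$ vanishes unless $j$ is even and
$j\le2m$ (Gelfand and Fuks~\cite{GF}). For $p\ge1$, the group $H^j(W,\gl_m;S^pW^*)$ vanishes
unless $j=2m$ (Khoroshkin~\cite{Kh}, the first theorem of the Introduction).
\item[(B)] Let $\CA$ be a nonnegatively graded commutative differential algebra with
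$\CA^0=\BBR$, endowed with such an action of $\gl_m$ and an algebraic connection $\theta$.
Equip $\La(y_1,\dots,y_m)\ot\CA^\bas$ with $dy_k=\tr(d\theta+\theta\wg\theta)^k$. Then the map
of this algebra to the invariants $\CA^{\gl_m}$, given by~\eqref{eq:CW} for the pair
$(0,\theta)$, is a quasi-isomorphism (Chevalley's theorem, see~\cite[Chapter~IX]{GHV}).
\end{itemize}
The next lemma restates (A) in the form we need.

\begin{lemma}\label{lem:weil}
The map $\bar\psi$ induces quasi-isomorphisms $\bar K_p\to\CW_p$ for all $p\ge0$.
\end{lemma}
\begin{proof}
The algebra $\CW$ is freely generated by the components of $c$ and $dc$. Consider the odd
derivation that sends $dc^{\alpha,A}$ to $c^{\alpha,A}$ for $|A|\ne1$ and kills the other
generators. It supercommutes with the contractions and Lie derivatives of $\gl_m$, so it
preserves $\CW^\bas$. Its commutator with $d$ counts the factors with $|A|\ne1$. Hence
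$\CW^\bas$ is quasi-isomorphic to the basic part of the Weil algebra of $\gl_m$. In other
words, $\bar\psi\colon\BBR[z]\to\CW^\bas$ is a quasi-isomorphism.

The successive quotients of $\CW^\bas$ are $\CW_p^\bas=C^*(W,\gl_m;S^pW^*)$. By (A), their
cohomology lies in even degrees $\le2m$ for $p=0$, and in total degree $2m+2p$ for $p\ge1$.
The same is true of the successive quotients $\BBR[z]_p$ of $\BBR[z]$. Both filtrations are
finite in each degree. So both spectral sequences degenerate, and each total degree occurs for
at most one $p$. It follows that every map $\BBR[z]_p\to\CW_p^\bas$ is a quasi-isomorphism.

The map in the statement is the composition
\[
\bar K_p=\La(y)\ot\BBR[z]_p\to\La(y)\ot\CW_p^\bas\to\CW_p^{\gl_m}\to\CW_p .
\]
Filtering by the number of factors $y_k$, we see that the first arrow is a quasi-isomorphism.
So is the second, by (B) applied to $\CA=\bigoplus_p\CW_p$. So is the third, because $\CW_p$ is
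a semisimple $\gl_m$-module and $\gl_m$ acts trivially on its cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:css}}]
The algebra $K=K(U)$ and the map $\Psi$ are defined over every open $U\subset E$. The first
statement is local. For the second, Lemma~\ref{lem:glue} applied to the cone allows us to
assume that $U$ is a chart.

By~\eqref{eq:MC}, the substitution $c\mapsto\om$, $u\mapsto\rho$ defines a filtered morphism
of differential algebras $\kappa\colon\La^*(U)\ot\CW\to\La^*(\CE_U)$. On successive quotients
it induces the maps $\kappa_p$ of Theorem~\ref{thm:red} for $\CDi=\CC$ and $Q=\BBR$. The matrix
\[
\hat\theta=\theta-\sum_\gamma\Gamma_\gamma c^{\gamma,\varnothing}
\]
satisfies $\kappa(\hat\theta)=\theta_1$. Hence $\Psi=\kappa\circ\psi$, where
$\psi\colon K\to\La^*(U)\ot\CW$ is given by~\eqref{eq:CW} for the pair $(\theta_0,\hat\theta)$.
The curvature of $\hat\theta$ has entries in $\La^*(U)\ot\mathfrak a$. So $\psi$ is filtered
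by~\eqref{eq:bott}, and the first statement follows.

In view of Theorem~\ref{thm:red}, it remains to show that $\psi$ induces quasi-isomorphisms
$K_p\to\La^*(U)\ot\CW_p$. By Subsection~\ref{subs:formal}, the projection onto weight zero
induces the identity on the cohomology of $\La^*(U)\ot\CW_p$. The image of $\psi$ lies in the
differential subalgebra generated by $\La^*(U)$, $\theta$ and the $c^{\gamma,\varnothing}$. All
weights in this subalgebra are nonnegative. So the projection is multiplicative on it, and it
takes $\hat\theta$ to $\theta$. We may therefore replace $\psi$ by the map $\psi'$ given
by~\eqref{eq:CW} for the pair $(\theta_0,\theta)$.

Finally, filter both complexes by the degree in $\La^*(U)$. This filtration is finite. On the
associated graded complexes, $\psi'$ becomes
$\id\ot\bar\psi\colon\La^*(U)\ot\bar K_p\to\La^*(U)\ot\CW_p$, with zero differential on
$\La^*(U)$. This is a quasi-isomorphism by Lemma~\ref{lem:weil}.
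\end{proof}

\section{Examples}\label{sec:ex}

\subsection{One-dimensional fibers}
Let $E=\BBR^n\times\BBR$ and let $\nabla^0$ be trivial. We drop the index $\alpha$ and put
\[
\eta=\sum_iD_v(v_i)\,dx_i,\qquad\eta'=\sum_iD_v^2(v_i)\,dx_i .
\]
Then $\Psi(y_1)=-\eta$, $\Psi(z_1)=-d\eta$ and $d_h\eta=\vartheta\wg\eta'$. The cohomology of
$\bar K_0$ is spanned by $1$ and $y_1z_1$. Hence $H_h^q(\CE)=0$ for $0<q\le n$, $q\ne3$. For
$n\ge3$ the group $H^3_h(\CE)$ is one-dimensional, and it is spanned by the Godbillon--Vey form
\[
\eta\wg\vartheta\wg\eta'.
\]
For $n=3$ this is, up to a factor and trivial laws, the only conservation law of~\eqref{eq:fce}
of any order.

For $p\ge1$ and $q\le n$, the group $E_1^{p,q}$ vanishes unless $q=p+2$ or $q=p+3$. In these
cases it is one-dimensional, with generators $d_h\eta\wg(d_\CC\eta)^p$ and
$\eta\wg d_h\eta\wg(d_\CC\eta)^p$, respectively.

\subsection{Dependence on the bundle}
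Let $M=\mathbb{CP}^4$ and let $E$ be a real vector bundle of rank $m=3$. Then $H^7(E)=0$, and
$\Pi^4$ has the basis $z_1^4$, $z_1^2z_2$, $z_1z_3$, $z_2^2$. The first three elements map to
zero in $H^8(E)$. The last one maps to a nonzero constant times $p_1^2$, where $p_1$ is the
first Pontryagin class of the bundle. By Corollary~\ref{cor:cl}\,(3), the space $H_h^7(\CE)$
has dimension $4$ for the trivial bundle and dimension $3$ for $\mathcal O(1)\oplus\BBR$. The
two total spaces are homotopy equivalent. Thus the horizontal cohomology of $\CE_\fc$
distinguishes these bundles, although $C_{\id}$ is exact below degree $n$ for both.

\end{document}
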